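# A Short Proof that Gradient Ascent Bids Robustly in First-Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Schneider and Sivan (2024) analyzed a gradient-ascent rule for bidding in repeated first-price auctions that does not need to know the buyer's value distribution. They proved that it has $O(\sqrt T)$ regret, that a seller cannot use it to beat the optimal mechanism by more than $O(\sqrt T)$, and that the buyer gains at most $O(\sqrt T)$ by misreporting her values to it.

We give one short, self-contained proof of all these guarantees, including the revenue bound for several buyers. In each round, the rule allocates like a posted price and pays that price plus an overpayment. The overpayments telescope, because they are the increments of partial sums of the rule's thresholds. The proof needs neither a formula for the projection nor a case analysis of the bids. With $K$ positive bids, density bound $\bar f$ and step size $\eta$, it bounds every error term by $K/\eta+\bar f\eta T$ per buyer, which is at least as strong as each original bound.

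## 1 Introduction

An advertiser who hands her first-price bidding to a learning algorithm needs more than low regret. The seller may steer the algorithm by changing the reserve price over time, and the advertiser may be tempted to feed it false values. Braverman et al. (2018) showed that a broad class of no-regret algorithms can be manipulated.

Kumar, Schneider and Sivan (2024), henceforth KSS, showed that projected gradient ascent avoids both problems. Their strongest result concerns a threshold algorithm that does not know the value distribution. It has low regret, holds the seller to the optimal revenue of Myerson (1981) with one buyer or many, and is nearly incentive compatible (their Theorems 3–6). We call this combined statement the *main theorem*.

The original proof first derives an explicit formula for the projection from the KKT conditions. Regret then takes a six-case argument, incentive compatibility a seven-case argument, and revenue a separate computation. The multi-buyer bound passes through a time-averaged, approximately truthful mechanism. Zhao (2026) and Cai et al. (2026) have since found short revenue proofs for learners that know or estimate the value distribution, but the threshold algorithm does neither. We therefore ask:

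> *Is there one simple reason why the threshold algorithm has all of these properties?*

There is. Up to a telescoping sum, the algorithm is a buyer facing posted prices.

### 1.1 Major Contributions

**Posted-Price Formulation.** A threshold strategy wins when the value exceeds a certain price. We write the payment of every bid as that price plus an overpayment (Lemma 1). At a posted price, no deviation helps the buyer and the seller earns at most the optimal revenue. So only the overpayments need to be controlled.

**One Proof of the Main Theorem.** The algorithm adds the overpayment of the $k$-th bid, times the step size, to the sum of its first $k$ thresholds. The projection can only lower these sums, and it preserves those that correspond to bids in use (Lemma 2). Hence overpayments telescope (Lemma 3), and each part of the main theorem (Theorem 2) follows in a few lines.

**Sharper Bounds.** The proof yields $2\sqrt{\bar fKT}$ with a tuned step size, where KSS obtain order $K\sqrt{\bar fT}$.

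For completeness, we also prove the adversarial regret and revenue bounds for the other algorithm of KSS, which knows the value distribution (Theorem 1). The revenue argument there is that of Zhao (2026) and Cai et al. (2026), and the main theorem does not depend on it. We do not revisit the regret lower bound or the stochastic setting of KSS.

### 1.2 Significance

**The Projection Need Not Be Computed.** We use only its optimality under two perturbations: lowering the first $k$ thresholds, and raising them. This replaces the explicit formula and the case analyses built on it.

**Four Guarantees Have One Source.** A fixed strategy and a misreport are handled by the same inequality, and so are one buyer and many. The density bound enters the estimates at a single step.

### 1.3 Additional Related Work

The model, both algorithms and the potential $\sum_j(z-v_j)^+$ are due to KSS. The potentials in our Section 5.2 are also theirs, up to scaling and constants, and posted-price revenue already appears in their analysis. Our contribution is the way these potentials are controlled.

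Zhao (2026) and Cai et al. (2026) show that, for a known value distribution, any online linear optimizer run on the quantile gradients is strategically robust. Zhao treats several buyers by comparing each round with a truthful auxiliary auction, an idea we reuse in Section 5.4. For an unknown distribution, Cai et al. obtain regret and revenue guarantees with a different algorithm, which estimates the distribution from samples. Their bounds depend only logarithmically on $K$ and need no density bound. We know of no earlier alternative proof of the main theorem.

Several ingredients are classical. Lemma 2 is a form of the cumulative-sum description of isotonic regression (Barlow et al., 1972). Lemma 3 compares a maximizer with the next round's maximizer, as in the be-the-leader analysis of Kalai and Vempala (2005). Ahunbay (2024) and Cai et al. (2025) use potentials to bound the regret of gradient methods against general classes of deviations, in a similar spirit. We invoke none of these results.

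## 2 Model

**Notation.** Vectors are bold, $\|\cdot\|$ is the Euclidean norm, and $x^+=\max\{x,0\}$. We write $\Pi_{\mathcal X}$ for Euclidean projection onto a closed convex set $\mathcal X$, and use the standard fact that it does not increase distances. All strategies and misreports are measurable.

A buyer takes part in $T$ first-price auctions. The possible bids are $b_j=j\epsilon$ for $0\le j\le K$, where $0<\epsilon\le 1/K$. Her values $V_t\in[0,1]$ are drawn independently from a CDF $F$ whose density is at most $\bar f$. Necessarily $\bar f\ge1$.

In round $t$ she wins, and pays her bid, if that bid is at least $h_t\in\{b_0,\dots,b_K\}$. She then observes $h_t$. The number $h_t$ may depend on the past, but not on $V_t$.

A strategy $s$ maps values to bids. With $V\sim F$, define
$$
u(s|F,h)=\mathbb E_V\big[(V-s(V))\,\mathbf 1(s(V)\ge h)\big],\qquad
\mathrm{Rev}(s,h)=\mathbb E_V\big[s(V)\,\mathbf 1(s(V)\ge h)\big],
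$$
and let $\mathrm{Myer}(F)=\max_{r\in[0,1]}r(1-F(r))$.

For both algorithms below, the strategy $A_t$ used in round $t$ is determined by $h_1,\dots,h_{t-1}$. We prove the single-buyer bounds for every sequence $h_1,\dots,h_T$. Taking expectations gives the bounds against adaptive adversaries stated by KSS.

### 2.1 Multiple Buyers and Tie Breaking

With $n$ buyers, values are independent, and buyer $a$ has CDF $F_a$ with density at most $\bar f$. Before the values of a round are drawn, a reserve price and a tie-breaking ranking are chosen, possibly at random and based on the past. The highest bid that meets the reserve wins.

Buyer $a$ then wins exactly when she bids at least some $h^a_t$, which is determined by the reserve, the ranking and the other bids. If no bid would win, we set $h^a_t=b_{K+1}:=(K+1)\epsilon$. We allow this value of $h$ throughout.

Let $\mathrm{Myer}(F_1,\dots,F_n)$ be the largest expected revenue of an incentive-compatible, individually rational single-item mechanism.

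## 3 Posted-Price Formulation

Fix thresholds $0\le v_1\le\dots\le v_K\le1$, and put $v_0=0$ and $v_{K+1}=1$. The associated strategy is
$$
s_{\mathbf v}(z)=b_{k(z)},\qquad k(z)=\#\{1\le j\le K: v_j<z\}.
$$
Fix also $h=b_i$, and call $\pi=v_i$ the *price*. The strategy $s_{\mathbf v}$ wins at exactly the values $z>\pi$, except that it also wins at $z=\pi=0$ when $i=0$. It thus allocates like the posted price $\pi$.

Define the *overpayment* of bid $b_k$, which may be negative, by
$$
c(k)=(b_k-\pi)\,\mathbf 1(b_k\ge h).
$$
We have $c(0)=0$, and $c(k)=g_1+\dots+g_k$, where
$$
g_j=\begin{cases}0&\text{if } j<i,\\ b_i-v_i&\text{if } j=i,\\ \epsilon&\text{if } j>i.\end{cases}\tag{1}
$$
The expected overpayment of a strategy $z\mapsto b_{\kappa(z)}$ is therefore
$$
\mathbb E_V[c(\kappa(V))]=\sum_{j=1}^K g_j\,\mathbb P(\kappa(V)\ge j).\tag{2}
$$
Let $C=\mathbb E_V[c(k(V))]=\sum_j g_j(1-F(v_j))$ be this quantity for $s_{\mathbf v}$.

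**Lemma 1.** *For all thresholds $\mathbf v$ and every $h$:*

1. *Every strategy $s(z)=b_{\kappa(z)}$ satisfies $u(s|F,h)-u(s_{\mathbf v}|F,h)\le C-\mathbb E_V[c(\kappa(V))]$.*
2. *$\mathrm{Rev}(s_{\mathbf v},h)=\pi(1-F(\pi))+C\le \mathrm{Myer}(F)+C$.*
3. *$\|\mathbf g\|\le1$.*

*Proof.* At value $z$, the utility of bid $b_k$ is
$$
(z-\pi)\,\mathbf 1(b_k\ge h)-c(k)\ \le\ (z-\pi)^+-c(k),
$$
with equality for $k=k(z)$. This gives part 1. The payment of $s_{\mathbf v}$ is $\pi\mathbf 1(z>\pi)+c(k(z))$, which gives part 2.

For part 3 with $1\le i\le K$, add the bounds $g_i^2\le\max\{b_i,1-b_i\}$ and $(K-i)\epsilon^2\le(1-b_i)\epsilon\le\min\{b_i,1-b_i\}$. For the other two values of $i$, we have $\|\mathbf g\|^2\le K\epsilon^2\le1$. ∎

From now on, $k_t,\pi_t,c_t,\mathbf g_t$ and $C_t$ denote these objects for the thresholds $\mathbf v_t$ of round $t$ and for $h=h_t$.

## 4 Known Value Distribution

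Let $F^-(y)=\inf\{v\in[0,1]:F(v)\ge y\}$ and
$$
\mathcal P=\{\mathbf p\in[0,1]^K: p_1\ge\dots\ge p_K,\ p_j\le1-F(b_j)\text{ for all }j\}.
$$
In our notation, the first algorithm of KSS reads as follows.

> **Algorithm 1 (KSS).** Start from $\mathbf p_1\in\mathcal P$. In round $t$, bid with $A_t=s_{\mathbf v_t}$, where $v_{t,j}=F^-(1-p_{t,j})$. Observe $h_t$ and set $\mathbf p_{t+1}=\Pi_{\mathcal P}(\mathbf p_t-\eta\mathbf g_t)$.

**Theorem 1.** *For every $\eta>0$, every $\mathbf p_1\in\mathcal P$, every sequence $h_1,\dots,h_T$ and every strategy $s$, the two quantities*
$$
\sum_{t=1}^T\big[u(s|F,h_t)-u(A_t|F,h_t)\big]\qquad\text{and}\qquad\sum_{t=1}^T\mathrm{Rev}(A_t,h_t)-T\,\mathrm{Myer}(F)
$$
*are at most $K/(2\eta)+\eta T/2$ under Algorithm 1.*

At $\eta=\sqrt{K/2T}$ the bound is $\frac34\sqrt{2KT}$, so this implies Proposition 1 and Theorem 2 of KSS. The idea is that $C_t=\langle\mathbf g_t,\mathbf p_t\rangle$, which turns both claims into linear regret bounds. The proof is in Appendix A.

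When $F$ is unknown, the bidding probabilities are no longer the coordinates being updated, and a different argument is needed.

## 5 Unknown Value Distribution

Let $\mathcal V=\{\mathbf v\in\mathbb R^K: v_1\le\dots\le v_K\le1,\ v_j\ge b_j\text{ for all }j\}$. By (1), the threshold algorithm of KSS is the following.

> **Algorithm 2 (KSS).** Start from $\mathbf v_1\in\mathcal V$. In round $t$, bid with $A_t=s_{\mathbf v_t}$. Observe $h_t$ and set $\mathbf v_{t+1}=\Pi_{\mathcal V}(\mathbf v_t+\eta\mathbf g_t)$.

**Theorem 2 (Main theorem).** *Let $\eta>0$ and $B=K/\eta+\bar f\eta T$. For every $\mathbf v_1\in\mathcal V$ and every sequence $h_1,\dots,h_T$, Algorithm 2 has the following properties.*

*(i) Regret. For every strategy $s$,*
$$\sum_{t=1}^T\big[u(s|F,h_t)-u(A_t|F,h_t)\big]\le B.$$

*(ii) Incentive compatibility. For every misreport $M:[0,1]\to[0,1]$,*
$$\sum_{t=1}^T\big[u(A_t\circ M|F,h_t)-u(A_t|F,h_t)\big]\le B.$$

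*(iii) Strategic robustness.*
$$\sum_{t=1}^T\mathrm{Rev}(A_t,h_t)\le T\,\mathrm{Myer}(F)+B.$$

*(iv) Multi-buyer strategic robustness. If all $n$ buyers of Section 2.1 run Algorithm 2 with step size $\eta$, the seller's total expected revenue is at most $T\,\mathrm{Myer}(F_1,\dots,F_n)+nB$.*

For every $\eta$, part (i) implies the regret bound $K/\eta+6\bar fK\eta T$ of KSS. At their step size $\eta=1/\sqrt{\bar fT}$, the error terms compare as follows, in units of $\sqrt{\bar fT}$.

| Guarantee | KSS | Theorem 2 |
|---|---|---|
| Regret | $7K$ (Theorem 3) | $K+1$ |
| Incentive compatibility | $8K$ (Theorem 5) | $K+1$ |
| Revenue | $2K$ (Theorem 4) | $K+1$ |
| Revenue, $n$ buyers | $8nK$ (Theorem 6) | $n(K+1)$ |

Theorem 6 of KSS is printed without the factor $T$ on the optimal revenue, but their proof has it. The choice $\eta=\sqrt{K/(\bar fT)}$ gives $B=2\sqrt{\bar fKT}$.

If $\eta>1$, then $B>T$ and the theorem is immediate. Indeed, utility and revenue are at most $1$ per round, and the algorithm's utility is nonnegative because it never overbids. **We assume $\eta\le1$ from here on.**

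### 5.1 Overpayments Telescope

Before projecting, the update raises the sum of the first $k$ thresholds by exactly $\eta c_t(k)$. The first lemma says how much of this survives the projection.

**Lemma 2.** *For every $t$ and every $0\le k\le K$,*
$$
\sum_{j\le k}(v_{t+1,j}-v_{t,j})\le\eta\,c_t(k).
$$
*Equality holds if $k=k_{t+1}(z)$ for some $z\in[0,1]$.*

For $z\in[0,1]$, define
$$
W_t^k(z)=\sum_{j\le k}(z-v_{t,j}),\qquad W_t(z)=\max_{0\le k\le K}W_t^k(z)=\sum_{j=1}^K(z-v_{t,j})^+.
$$
The thresholds are sorted, so the maximum is attained at the algorithm's own choice $k=k_t(z)$. The left side of Lemma 2 equals $W_t^k(z)-W_{t+1}^k(z)$. Applying that lemma to the maximizers of rounds $t$ and $t+1$ bounds the overpayment from both sides.

**Lemma 3.** *For every $t$ and every $z\in[0,1]$,*
$$
\eta\,c_t(k_t(z))\ \ge\ W_t(z)-W_{t+1}(z),\tag{3}
$$
$$
\eta\,C_t\ \le\ \mathbb E_V\big[W_t(V)-W_{t+1}(V)\big]+\bar f\eta^2.\tag{4}
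$$

The two short proofs are in Appendix B. One can view $W_t(z)/\eta$ as a bounded balance from which value $z$ draws its overpayments. By (3), no report can underpay for long. By (4), truthful reports cannot overpay for long on average.

### 5.2 Regret Guarantee and Incentive Compatibility

*Proof of Theorem 2(i) and (ii).* Write the deviation's bid in round $t$ at value $z$ as $b_{\kappa_t(z)}$, and define $R_t$ as follows.

- For a fixed strategy $s(z)=b_{\kappa(z)}$, we have $\kappa_t=\kappa$. Put $R_t(z)=W_t^{\kappa(z)}(z)$.
- For a misreport $M$, we have $\kappa_t=k_t\circ M$. Put $R_t(z)=W_t(M(z))$.

By Lemma 2 for the strategy, and by (3) for the misreport,
$$
\eta\,c_t(\kappa_t(z))\ge R_t(z)-R_{t+1}(z).
$$
Let $D_t=W_t-R_t$. By Lemma 1(1) and (4), the total gain from deviating is at most
$$
\sum_{t=1}^T\Big(C_t-\mathbb E_V[c_t(\kappa_t(V))]\Big)\ \le\ \frac{\mathbb E_V[D_1(V)-D_{T+1}(V)]}{\eta}+\bar f\eta T.
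$$
For fixed $z$, we can write $D_t(z)=\sum_{j=1}^K\phi_j(v_{t,j})$. Here $\phi_j$ does not depend on $t$, and $\phi_j(x)$ is one of
$$
(x-z)^+,\qquad (z-x)^+,\qquad (z-x)^+-(M(z)-x)^+.
$$
These functions are 1-Lipschitz and the thresholds lie in $[0,1]$. Hence $D_1(z)-D_{T+1}(z)\le K$, and the gain is at most $B$. ∎

### 5.3 Strategic Robustness

*Proof of Theorem 2(iii).* Summing (4) and using $0\le W_t\le K$ gives
$$
\sum_{t=1}^TC_t\le B.\tag{5}
$$
Now apply Lemma 1(2) in each round. ∎

### 5.4 Multi-Buyer Strategic Robustness

*Proof of Theorem 2(iv).* Superscripts denote buyers. Fix a round $t$, and condition on the past, the reserve and the ranking. Then $h_t^a$, and hence the price $\pi_t^a$, is a function of the other buyers' values alone.

Consider the mechanism that allocates as this round's auction does but charges the winner $a$ the price $\pi_t^a$. By Section 3, it offers each buyer a take-it-or-leave-it price that does not depend on her own report. It is therefore truthful in dominant strategies and individually rational. Its expected revenue is at most $\mathrm{Myer}(F_1,\dots,F_n)$.

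Buyer $a$'s actual payment is her payment in this mechanism plus $c_t^a(k_t^a(V_t^a))$. Since $V_t^a$ is independent of $(\mathbf v_t^a,h_t^a)$, the extra term has expectation $\mathbb E[C_t^a]$. By (5), $\sum_tC_t^a\le B$ on every sample path. Summing over rounds and buyers proves the claim. ∎

## A Proofs for Section 4

### A.1 Proof of Theorem 1

Replacing an overbid by $0$ never lowers utility, so assume $s(z)\le z$ for all $z$. Then the probabilities $q_j=\mathbb P(s(V)\ge b_j)$ form a vector $\mathbf q\in\mathcal P$.

Continuity of $F$ gives $1-F(v_{t,j})=p_{t,j}$. So (2) and Lemma 1 yield
$$
u(s|F,h_t)-u(A_t|F,h_t)\le\langle\mathbf g_t,\mathbf p_t-\mathbf q\rangle,\qquad
\mathrm{Rev}(A_t,h_t)-\mathrm{Myer}(F)\le\langle\mathbf g_t,\mathbf p_t\rangle.\tag{6}
$$
The rest is the argument of Zinkevich (2003). For every $\mathbf x\in\mathcal P$, projection and Lemma 1(3) give
$$
\|\mathbf p_{t+1}-\mathbf x\|^2\le\|\mathbf p_t-\mathbf x\|^2-2\eta\langle\mathbf g_t,\mathbf p_t-\mathbf x\rangle+\eta^2.
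$$
Summing and using $\|\mathbf p_1-\mathbf x\|^2\le K$, we get $\sum_t\langle\mathbf g_t,\mathbf p_t-\mathbf x\rangle\le K/(2\eta)+\eta T/2$. Take $\mathbf x=\mathbf q$ for regret and $\mathbf x=\mathbf 0$ for revenue. ∎

**Remark.** The first inequality in (6) also gives the concavity in Theorem 1 of KSS. Apply it to the threshold strategy $s$ with bidding probabilities $\mathbf q$. The utility of $s$ is then bounded by an affine function of $\mathbf q$, with equality at the arbitrary point $\mathbf p_t\in\mathcal P$. Utility is thus a minimum of affine functions of $\mathbf q$, and averaging over $h$ preserves concavity.

## B Proofs for Section 5

### B.1 Proof of Lemma 2

Let $\mathbf y=\mathbf v_t+\eta\mathbf g_t$. We first show that the constraints $v_j\ge b_j$ can be dropped from the projection.

The only coordinate that can decrease is the one with $b_j=h_t$, and it becomes $(1-\eta)v_{t,j}+\eta b_j$. Since $\eta\le1$, we have $y_j\ge b_j$ for all $j$. Let $\mathbf x$ be the projection of $\mathbf y$ onto
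$$
\mathcal O=\{\mathbf x\in\mathbb R^K:x_1\le\dots\le x_K\le1\}\supseteq\mathcal V.
$$
The vector with entries $\max\{x_j,b_j\}$ lies in $\mathcal O$, and it would be strictly closer to $\mathbf y$ if it differed from $\mathbf x$. Thus $\mathbf x\in\mathcal V$, and so $\mathbf x=\mathbf v_{t+1}$.

Lowering the first $k$ coordinates of $\mathbf x$ by a common amount keeps it in $\mathcal O$, so this cannot reduce its distance to $\mathbf y$. To first order, that says
$$
\sum_{j\le k}x_j\ \le\ \sum_{j\le k}y_j\ =\ \sum_{j\le k}v_{t,j}+\eta\,c_t(k).
$$
If $k=k_{t+1}(z)\ge1$, then $x_k<z\le x_{k+1}$, where $x_{K+1}=1$. Raising the first $k$ coordinates slightly is then feasible too, which gives the reverse inequality. For $k=0$, both sides vanish. ∎

### B.2 Proof of Lemma 3

For $k=k_t(z)$, Lemma 2 gives
$$
\eta\,c_t(k)\ \ge\ W_t^k(z)-W_{t+1}^k(z)\ \ge\ W_t(z)-W_{t+1}(z),
$$
because $k$ is a maximizer in round $t$. This is (3).

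For $k=k_{t+1}(z)$, the equality case of Lemma 2 gives
$$
\eta\,c_t(k)\ =\ W_t^k(z)-W_{t+1}^k(z)\ \le\ W_t(z)-W_{t+1}(z),\tag{7}
$$
because $k$ is a maximizer in round $t+1$.

It remains to replace $k_{t+1}$ by $k_t$. We use (2), Cauchy–Schwarz and the fact that $F$ is $\bar f$-Lipschitz:
$$
C_t-\mathbb E_V[c_t(k_{t+1}(V))]=\sum_{j=1}^Kg_{t,j}\big(F(v_{t+1,j})-F(v_{t,j})\big)\le\bar f\,\|\mathbf g_t\|\,\|\mathbf v_{t+1}-\mathbf v_t\|\le\bar f\eta.
$$
The last step holds because $\|\mathbf v_{t+1}-\mathbf v_t\|\le\eta\|\mathbf g_t\|$ and $\|\mathbf g_t\|\le1$. Multiplying by $\eta$ and adding the expectation of (7) gives (4). ∎
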